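\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Chow}{\mathit{Chow}\,}
\newcommand{\Gr}{\mathbf{G}_mV}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Span}[1]{\langle #1 \rangle}

\begin{document}

\title[Explicit rational equivalence in Pieri's formula]
{A short proof of the explicit rational equivalence in Pieri's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sottile deformed the intersection of a Schubert variety and a general special
Schubert variety, through an explicit chain of cycles, into the sum of
Schubert varieties appearing in Pieri's formula.
We give a short proof of his theorem, over any field and with the same
intermediate cycles.
Each component of each limit contains a coordinate plane at which the family
is smooth, because its equations specialize there to distinct coordinates.
This one calculation gives all the multiplicities, and also the transversality
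of the original intersection.
\end{abstract}

\maketitle

\section{Introduction}

Multiplication by a special Schubert class in the Chow ring of a Grassmannian
is governed by Pieri's formula.
The classical argument~\cite[\S XIV.4]{HP} finds the coefficients by duality,
and does not show how to move one side of the formula to the other.
Sottile~\cite{So} proved a stronger theorem which does show this.
Our purpose is to give a simpler proof of that theorem.

Write $\Gr$ for the Grassmannian of $m$-planes in a vector space $V$ of
dimension $n$.
Let $\Omega_\alpha\subset\Gr$ be a Schubert variety for a fixed flag, and let
$\Omega_K$ be the variety of $m$-planes having a nonzero vector in a general
subspace $K$ of dimension $n+1-m-b$.
The formula reads
$$
[\Omega_\alpha]\cdot[\Omega_K]\ =\ \sum_{\gamma\in\alpha*b}[\Omega_\gamma],
$$
where the index set $\alpha*b$ is recalled in \S\ref{sec:prelim}.
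Sottile's theorem \cite[Theorem~3.6]{So}, which is our
Theorem~\ref{thm:pieri}, joins $\Omega_\alpha\cap\Omega_K$ to
$\sum\Omega_\gamma$ by a chain of explicit rational curves in the Chow
variety, and describes every cycle on the chain.

The proof in~\cite{So} first determines, in terms of the position of a
subspace $L$, when $\Omega_\alpha\cap\Omega_L$ is improper, generically
transverse, or irreducible.
This uses tangent spaces at general points, semicontinuity along the orbits of
a parabolic subgroup, and birational models of Schubert varieties that fibre
over Schubert varieties in smaller Grassmannians.
That classification gives the first deformation.
The later ones are computed in the smaller Grassmannians and carried back
through the fibrations.

We need none of these tools, and we treat all the deformations by one
argument.
Each has the form $\lim_{t\to0}(1+t^{-1}J)Y$, where $J$ is a nilpotent matrix
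of zeros and ones.
The possible components of the limit are easy to list, and a dimension count
shows that they are irreducible.
It is then enough to examine the family near a single point of each.
We choose a coordinate plane, where the equations of the family become, at
$t=0$, entries in one row of a matrix of local coordinates.
So the family is smooth there.
This shows at once that the component occurs, that it has multiplicity one,
and that $\Omega_\alpha\cap\Omega_K$ is generically transverse.

The intermediate cycles, their indexing, and the pencils used after the first
deformation are Sottile's, and the list (\ref{eq:support}) of possible
components is found as in~\cite[\S2.9]{So}.
What is new is the way the limits are computed.
The matrix coordinates we use are classical.
They appear in the Pieri homotopies of Huber, Sottile, and
Sturmfels~\cite{HSS}, who quote the theorem from~\cite{So}, and coordinates
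adapted to each component of a limit appear in the Littlewood--Richardson
homotopies of~\cite{LMSVV}.
Transversality is deduced from a reduced limit, for divisors, in~\cite{So03}.

Other degenerations also lead to Pieri's formula.
Eisenbud and Harris \cite[Theorem~8.1]{EH} let two osculating flags collide,
in characteristic zero.
Vakil~\cite{Va} and Coskun~\cite{Co} obtain the whole Littlewood--Richardson
rule by longer arguments, with different sequences of degenerations, and
Knutson~\cite{Kn} expresses Vakil's as limits under elementary unipotent
matrices.
We use no result from any of these papers, nor Pieri's formula itself.

\section{Geometry of Pieri-type limits}

\subsection{Preliminaries}\label{sec:prelim}
The ground field $k$ is arbitrary.
Fix a complete flag $V=F_1\supset\cdots\supset F_n$, with $\dim F_a=n+1-a$,
and put $F_a=0$ for $a>n$.
Let $B\subset GL(V)$ be its stabilizer.
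Let $\binom{[n]}{m}$ be the set of sequences
$n\geq\beta_1>\cdots>\beta_m\geq1$, which we also regard as subsets of
$[n]=\{1,\ldots,n\}$.
For such a sequence $\beta$ and a subspace $N\subset V$, put
\begin{align*}
\Omega_\beta&:=\{H\in\Gr\mid \dim H\cap F_{\beta_l}\geq l
   \text{ for }1\leq l\leq m\},\\
Z(\beta,N)&:=\{H\in\Omega_\beta\mid H\cap N\neq0\},
\end{align*}
with their reduced structures.
If $\beta_1>n$, then $\Omega_\beta$ is empty.
An empty set counts as the cycle $0$.
For $g\in B$ we have $gZ(\beta,N)=Z(\beta,gN)$.

Fix $\alpha\in\binom{[n]}{m}$, an integer $b\geq1$, and a subspace $K$ of
dimension $d:=n+1-m-b$ that meets the flag \emph{properly}, meaning that
$\dim K\cap F_a=\max(0,d+1-a)$ for all $a$.
Choose a basis $e_1,\ldots,e_n$ of $V$, with dual basis $x_1,\ldots,x_n$,
such that
$$
F_a=\Span{e_a,\ldots,e_n}\qquad\text{and}\qquad K=\Span{e_1,\ldots,e_d}.
$$
In this basis, our chain of deformations will be defined over the prime field.
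That field is perfect, so reduced schemes over it stay reduced under every
extension.
We may therefore take $k$ to be algebraically closed in the proofs.

For $r\geq0$, let $\alpha*r$ consist of the $\beta\in\binom{[n]}{m}$ with
$$
\beta_1\geq\alpha_1>\beta_2\geq\alpha_2>\cdots>\beta_m\geq\alpha_m
\qquad\text{and}\qquad \textstyle\sum_l(\beta_l-\alpha_l)=r.
$$
For $\beta\in\alpha*r$, let $j(\beta)$ be the least $l$ with
$\beta_l>\alpha_l$, and set $j(\alpha):=m$.
Let $\delta^i$ be the $i$th unit vector of $\mathbf{Z}^m$.
Call $\gamma\in\binom{[n]}{m}$ a \emph{successor} of $\beta$, written
$\beta\prec\gamma$, if $\gamma=\beta+\delta^i$ for some $i\leq j(\beta)$.
Then $\gamma\in\alpha*(r+1)$ and $j(\gamma)=i$, because $\beta_l=\alpha_l$ for
$l<i$.
Conversely, each $\gamma\in\alpha*(r+1)$ is a successor of exactly one element
of $\alpha*r$, namely $\gamma-\delta^{j(\gamma)}$.

\subsection{Families and limits}\label{sec:limits}
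Given an endomorphism $J$ of $V$ with $JF_a\subset F_{a+1}$ for all $a$, put
$$
g_t\ :=\ 1+t^{-1}J\ \in\ B\qquad(t\in\PP^1-\{0\}),
$$
so that $g_\infty=1$.
For an irreducible subvariety $Z\subset\Gr$, let
$\Sigma\subset\PP^1\times\Gr$ be the reduced closure of
$\{(t,H)\mid t\neq0,\ H\in g_tZ\}$.
It is irreducible and flat over $\PP^1$, and its fibre over $t\neq0$ is
$g_tZ$.
Define $\lim_{t\to0}g_tZ$ to be the cycle of the scheme-theoretic fibre
$\Sigma_0$, and extend this additively to effective cycles $Y$.

We use three general facts about cycles.
First, $Y$ is rationally equivalent to $\lim_{t\to0} g_tY$~\cite[\S1.6]{Fu}.
Second, $t\mapsto g_tY$ extends to a morphism from $\PP^1$ to the Chow variety
$\Chow\Gr$, whose value at $0$ is this limit~\cite[\S I.9]{Sa}.
Third, if two subvarieties of $\Gr$ meet \emph{generically transversally},
that is, transversally on a dense open subset of their intersection, then the
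class of the intersection is the product of their classes~\cite[\S8.2]{Fu}.

\subsection{The varieties $X_\beta(L)$}
For $\beta\in\alpha*r$ and a subspace $L\subset V$, put
$$
X_\beta(L)\ :=\ Z(\beta,\,L\cap F_{\beta_j}),\qquad\text{where }j=j(\beta).
$$
In particular, $X_\alpha(K)=\Omega_\alpha\cap\Omega_K$.

Besides $K$, we need a chain of coordinate subspaces
$L_s:=\Span{e_a\mid a\in S_s}$, for $1\leq s\leq n+1-m$.
Let $S_1:=[n]-\alpha$ and $S_{s+1}:=S_s-\{z_s\}$, where $z_s$ is the least
element of $S_s$ exceeding $\alpha_1$ or, if there is none, the greatest
element of $S_s$.
Let $R_s:=S_1-S_s$ be the set of $s-1$ deleted indices.
If $\alpha_1+s-1\leq n$, then $R_s=\{\alpha_1+1,\ldots,\alpha_1+s-1\}$.
Otherwise $R_s$ consists of the $s-1$ greatest elements of $S_1$.
In both cases $L_s\cap F_{\alpha_1}=F_{\alpha_1+s}$, and
\begin{equation}\label{eq:R}
\text{if $c\leq\alpha_1$ and $L_s\cap F_c\neq0$, then every element of $R_s$
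exceeds $c$.}
\end{equation}

The next theorem computes all the limits that we need.

\subsection{Theorem}\label{thm:limit}
{\em
Let $\beta\in\alpha*r$, with $r\geq0$ and $\beta_1=\alpha_1$, and let
$j=j(\beta)$.
Suppose that $X_\beta(L)$ is irreducible or empty, and that the subspaces
$N_t:=g_t(L\cap F_{\beta_j})$ tend to $N_0:=L_s\cap F_{\beta_j+1}$ as $t\to0$.
Then
$$
\lim_{t\to0}\,g_tX_\beta(L)\ =\ \sum_{\beta\prec\gamma}X_\gamma(L_s).
$$
If moreover $\beta=\alpha$ and $L=K$, then $\Omega_\alpha$ and $\Omega_K$ meet
generically transversally.
}\smallskip

The proof is in \S\ref{sec:proof_limit}.
We first check that the summands are irreducible.

\subsection{Lemma}\label{lem:irr}
{\em
Let $\beta\in\binom{[n]}{m}$ and $N\subset F_{\beta_j}$.
For $i\leq j$, let $q_i$ be the codimension of $N\cap F_{\beta_i}$ in
$F_{\beta_i}$.
Suppose that $q_i-i>q_j-j$ whenever $i<j$ and $N\cap F_{\beta_i}\neq0$.
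Then $Z(\beta,N)$ is irreducible or empty.
}\smallskip

\noindent{\bf Proof:}
Let $A\subset F_{\beta_1}\times\cdots\times F_{\beta_m}$ be the open set of
linearly independent tuples $h=(h_1,\ldots,h_m)$, and put
$$
I\ :=\ \{(h,u)\in A\times\PP^{j-1}\mid u_1h_1+\cdots+u_jh_j\in N\}.
$$
Taking the span of $h$ maps $I$ onto $Z(\beta,N)$.
Indeed, given $H\in\Omega_\beta$ and $0\neq v\in H\cap N$, choose independent
vectors $h_l\in H\cap F_{\beta_l}$ in turn, taking $h_j=v$ unless
$v\in\Span{h_1,\ldots,h_{j-1}}$.

Let $I_i\subset I$ be the locus where the last nonzero coordinate of $u$ is
$u_i$, which we scale to be $1$.
It is empty if $N\cap F_{\beta_i}=0$.
Replacing $h_i$ by $\sum u_lh_l\in N\cap F_{\beta_i}$ identifies $I_i$ with an
open subset of an affine space of dimension $\dim A+(i-1)-q_i$.
But $I$ is locally defined by $q_j$ equations, so each of its components has
dimension at least $\dim A+(j-1)-q_j$.
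By the hypothesis, no $I_i$ with $i<j$ is dense in a component.
Hence $I$ is the closure of $I_j$, which is irreducible or empty.
\qed

\subsection{Corollary}\label{cor:irr}
{\em
The sets $X_\alpha(K)$ and $X_\gamma(L_s)$, for $\gamma\in\alpha*r$ with
$r\geq1$, are irreducible or empty.
}\smallskip

\noindent{\bf Proof:}
Let $i<j$ be as in the hypothesis of Lemma~\ref{lem:irr}.
For $X_\alpha(K)$, we have $q_i=q_j=n-d$, since $K$ meets the flag properly.
For $X_\gamma(L_s)$, the number $q_l$ counts the elements of $\alpha\cup R_s$
that are at least $\gamma_l$.
Thus $q_j\leq(j-1)+(s-1)$, while $q_i=i+(s-1)$ by (\ref{eq:R}).
\qed

\subsection{Proof of Theorem~\ref{thm:limit}}\label{sec:proof_limit}
Let $\Sigma$ be the family of \S\ref{sec:limits} for $X_\beta(L)$, taken to be
empty if $X_\beta(L)$ is.
The closed set
$$
\mathcal{Z}\ :=\ \{(t,H)\in\PP^1\times\Omega_\beta\mid H\cap N_t\neq0\}
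$$
agrees with $\Sigma$ over $t\neq0$.
So $\Sigma_0$ is supported in $Z(\beta,N_0)$.
\smallskip

\noindent\emph{The possible components.}
We claim that, as sets,
\begin{equation}\label{eq:support}
Z(\beta,N_0)\ =\ \bigcup_{\beta\prec\gamma}X_\gamma(L_s).
\end{equation}
The inclusion $\supset$ is immediate.
Conversely, let $H\in\Omega_\beta$ and $0\neq v\in H\cap N_0$, and let $a$ be
least with $x_a(v)\neq0$.
Then $a>\beta_j$ and $a\notin\alpha$, so $\beta_i<a<\beta_{i-1}$ for some
$i\leq j$, where $\beta_0:=n+1$.
Thus $\gamma:=\beta+\delta^i$ is a successor of $\beta$.
As $v$ lies in $L_s\cap F_{\gamma_i}$ but not in $F_{\beta_{i-1}}$, we have
$\dim H\cap F_{\gamma_i}\geq i$ and $H\in X_\gamma(L_s)$.

Fix a successor $\gamma=\beta+\delta^i$ with $X_\gamma(L_s)$ nonempty.
We must show that $X_\gamma(L_s)$ is a component of $\Sigma_0$ of multiplicity
one, different from the other terms of (\ref{eq:support}).
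\smallskip

\noindent\emph{A point and a chart.}
Since $L_s\cap F_{\beta_i+1}\neq0$, there is a least $p\in S_s$ exceeding
$\beta_i$.
Apply (\ref{eq:R}), with $c=\alpha_1$ if $i=1$ and with $c=\beta_i+1$ if
$i>1$.
It shows that every element of $R_s$ exceeds $\beta_i$, and that
$p=\beta_i+1$ if $i>1$.
So replacing $\beta_i$ by $p$ in $\beta$ gives a decreasing sequence
$\varepsilon$.
The coordinate plane
$$
E\ :=\ \Span{e_{\varepsilon_1},\ldots,e_{\varepsilon_m}}
$$
lies in $X_\gamma(L_s)$.
It lies in no other term of (\ref{eq:support}), since
$\dim E\cap F_{\beta_l+1}=l-1$ for $l\neq i$.

Each $H\in\Gr$ near $E$ is spanned by the rows $h_1,\ldots,h_m$ of a unique
matrix whose columns $\varepsilon_1,\ldots,\varepsilon_m$ form the identity.
As $\varepsilon_{l+1},\ldots,\varepsilon_m<\beta_l$, we have
$H\cap F_{\beta_l}\subset\Span{h_1,\ldots,h_l}$.
Hence $H\in\Omega_\beta$ exactly when these inclusions are all equalities,
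that is, when $h_l\in F_{\beta_l}$ for every $l$.
In this chart, then, $\Omega_\beta$ is an affine space $O$ with coordinates
$x_a(h_l)$, for $a\geq\beta_l$ and $a\notin\varepsilon$.
\smallskip

\noindent\emph{The equations.}
Put
$$
P:=\{\beta_1,\ldots,\beta_j\}-\{\beta_i\}
\qquad\text{and}\qquad Q:=\{\beta_i\}\cup R_s.
$$
The forms $x_a$ with $a\in P\cup Q$ are a basis for the annihilator of $N_0$
in $F_{\beta_j}^*$.
Extend them to a basis $y_a$ for the annihilator of $N_t$, depending regularly
on $t$ near $0$.
A plane $H\in O$ meets $N_t$ nontrivially exactly when the $y_a$ have a common
nonzero zero in $H\cap F_{\beta_j}=\Span{h_1,\ldots,h_j}$.

At $t=0$, the $j-1$ forms $y_a$ with $a\in P$ read off the coefficients of the
$h_l$ with $l\neq i$.
So by Cramer's rule, for $(t,H)$ near $(0,E)$, their common kernel in
$\Span{h_1,\ldots,h_j}$ is a line, spanned by a vector $v(t,H)$ that is
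regular in $(t,H)$ and satisfies $v(0,H)=h_i$.
Near $(0,E)$, therefore, $\mathcal{Z}$ is the zero set of the functions
$f_a:=y_a(v)$ with $a\in Q$, and
\begin{equation}\label{eq:key}
f_a(0,H)\ =\ x_a(h_i)\qquad(a\in Q).
\end{equation}
These are distinct coordinates on $O$, because the elements of $Q$ are at
least $\beta_i$ and differ from $\alpha_1,\ldots,\alpha_{i-1},p$.

By the Jacobian criterion, the scheme defined by the $f_a$ is smooth over
$\PP^1$ near $(0,E)$.
There it is reduced and has no component inside $t=0$, so it coincides with
$\Sigma$.
Thus, near $E$, the scheme $\Sigma_0$ is reduced and has the same points as
$Z(\beta,N_0)$, hence as $X_\gamma(L_s)$.
By Corollary~\ref{cor:irr}, $X_\gamma(L_s)$ is irreducible.
It is therefore a component of $\Sigma_0$ of multiplicity one, which proves
the formula for the limit.
\smallskip

\noindent\emph{Transversality.}
Let $\beta=\alpha$ and $L=K$, and suppose that $\Omega_\alpha\cap\Omega_K$ is
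nonempty.
Then $K\cap F_{\alpha_m}\neq0$, so $K+F_{\alpha_m}=V$.
Also $\Sigma_0$ is nonempty, so there is a point $E$ as above.
Choose $(t,H)\in\Sigma$ near $(0,E)$ with $t\neq0$.
Extend each $y_a$ to $V$ so that it vanishes on $g_tK$; the extended forms
define $g_tK$.
Since $j=m$, the construction of $v$ and of the $f_a$ now applies to all
$m$-planes near $H$, and gives local equations for $\Omega_{g_tK}$ in $\Gr$.
Their differentials at $H$ are independent on $O$, as this is an open
condition which holds at $(0,E)$ by (\ref{eq:key}).
So $\Omega_{g_tK}$ and $\Omega_\alpha$ are smooth and transverse at $H$.
Applying $g_t^{-1}$, we see that $\Omega_K$ and $\Omega_\alpha$ are transverse
at one point of their irreducible intersection, hence on a dense open subset
of it.
\qed

\section{Construction of the rational equivalences}

\subsection{The cycles $Y_{\alpha,r}(L)$}\label{sec:Y}
The orbit $U_{\alpha,s}:=B\cdot L_s$ is the Schubert cell of that name
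in~\cite[\S3.2]{So}.
For $L\in U_{\alpha,s}$ and $r\geq1$, Sottile's intermediate cycle is
$$
Y_{\alpha,r}(L)\ :=
\sum_{\substack{\gamma\in\alpha*r\\ j(\gamma)=1}}
   \Omega_{\gamma+(s-1)\delta^1}\ +
\sum_{\substack{\gamma\in\alpha*r\\ j(\gamma)>1}}X_\gamma(L).
$$
It satisfies $gY_{\alpha,r}(L)=Y_{\alpha,r}(gL)$ for $g\in B$.
If $\gamma_1=\alpha_1+1$, then $L\cap F_{\gamma_1}=F_{\gamma_1+s-1}$, and so
$X_\gamma(L)=\Omega_{\gamma+(s-1)\delta^1}$.
Thus
\begin{equation}\label{eq:summand}
\text{the summand indexed by $\gamma$ is $X_\gamma(L)$ whenever
$\gamma_1\leq\alpha_1+1$.}
\end{equation}
The stages of our chain are
$$
Y_0:=\Omega_\alpha\cap\Omega_K
\qquad\text{and}\qquad
Y_r:=Y_{\alpha,r}(L_{b+1-r})\quad(1\leq r\leq b).
$$

\subsection{The matrices $J_r$}
The set $S_b$ has $d$ elements and omits $\alpha_m$.
By (\ref{eq:R}), it either contains $\{1,\ldots,\alpha_m-1\}$ or is contained
in it.
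So the coordinate subspaces $K\cap F_{\alpha_m}$ and $L_b\cap F_{\alpha_m+1}$
both have dimension $\max(0,d+1-\alpha_m)$.
Let $J_1$ send $e_{\alpha_m},\ldots,e_d$, in order, to the basis vectors $e_a$
lying in $L_b\cap F_{\alpha_m+1}$.

For $2\leq r\leq b$, put $s=b+1-r$.
Let $J_r$ send $e_a$ to $e_{a^+}$ for each $a\in S_s$ with $a<z_s$, where
$a^+$ is the next element of $S_s$ after $a$.

All other basis vectors are sent to $0$.
Each of $J_1,\ldots,J_b$ raises indices, so \S\ref{sec:limits} applies to it.

\subsection{Theorem}\label{thm:step}
{\em
The intersection $\Omega_\alpha\cap\Omega_K$ is generically transverse, and
$$
\lim_{t\to0}\,(1+t^{-1}J_r)\,Y_{r-1}\ =\ Y_r\qquad\text{for }1\leq r\leq b.
$$
}

\subsection{Theorem}\label{thm:pieri}
{\bf [Pieri's formula, in Sottile's form]}
{\em
Over any field, let $\alpha\in\binom{[n]}{m}$, and let $K$ be a subspace of
dimension $n+1-m-b$ meeting the flag properly.
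Then $\Omega_\alpha\cap\Omega_K$ is generically transverse and is rationally
equivalent to $\sum_{\gamma\in\alpha*b}\Omega_\gamma$.
Consequently
$$
[\Omega_\alpha]\cdot[\Omega_K]\ =\ \sum_{\gamma\in\alpha*b}[\Omega_\gamma]
\qquad\text{in }A^*\Gr.
$$

More precisely, let $\mathcal{G}\subset\Chow\Gr$ be the set of generically
transverse intersections $\Omega_\alpha\cap\Omega_{K'}$ with $\dim K'=\dim K$.
The equivalence passes through the $b+1$ stages $Y_0,\ldots,Y_b$, where
$Y_b=\sum_{\gamma\in\alpha*b}\Omega_\gamma$, along the rational curves
$$
\phi_r\colon\PP^1\to\overline{\mathcal{G}},\qquad
\phi_r(t)=(1+t^{-1}J_r)\,Y_{r-1}\qquad(1\leq r\leq b),
$$
which satisfy $\phi_r(\infty)=Y_{r-1}$ and $\phi_r(0)=Y_r$.
For $t\neq0$, the cycle $\phi_1(t)$ lies in $\mathcal{G}$, and for
$1\leq r<b$ the cycle $\phi_{r+1}(t)$ is $Y_{\alpha,r}(M)$ for some
$M\in U_{\alpha,b+1-r}$.
All cycles $Y_{\alpha,r}(M)$ with $1\leq r\leq b$ and $M\in U_{\alpha,b+1-r}$
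lie in $\overline{\mathcal{G}}$.
}\smallskip

The statement in~\cite{So} counts $b+1$ deformations.
Its proof constructs, as ours does, $b$ curves joining $b+1$ stages.

\subsection{Proof of Pieri's formula using Theorem~\ref{thm:step}}
Let $\gamma\in\alpha*b$ and $j=j(\gamma)$.
The subspace $L_1\cap F_{\gamma_j}$ has codimension $j-1$ in $F_{\gamma_j}$,
so it meets every $H\in\Omega_\gamma$ nontrivially.
Hence $X_\gamma(L_1)=\Omega_\gamma$, and
$Y_b=\sum_{\gamma\in\alpha*b}\Omega_\gamma$.

Theorem~\ref{thm:step} and \S\ref{sec:limits} now give the curves $\phi_r$ in
$\Chow\Gr$, the rational equivalence, and the product formula.
For $t\neq0$, we have $\phi_r(t)\in B\cdot Y_{r-1}$.
Moreover $B\cdot Y_0\subset\mathcal{G}$, and for $r\geq1$ the orbit
$B\cdot Y_r$ consists of the cycles $Y_{\alpha,r}(M)$ with
$M\in U_{\alpha,b+1-r}$.
Finally, $\overline{\mathcal{G}}$ is closed and $B$-stable.
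So if it contains $Y_{r-1}$, then it contains the curve $\phi_r$ and the orbit
$B\cdot Y_r$.
Induction on $r$ finishes the proof.
\qed

\subsection{Proof of Theorem~\ref{thm:step}}\label{sec:proof_step}
Put $s=b+1-r$ and $g_t=1+t^{-1}J_r$.
Each element of $\alpha*r$ is a successor of a unique
$\beta\in\alpha*(r-1)$.
So it suffices to show that the summand of $Y_{r-1}$ indexed by $\beta$ tends
to the sum of the summands of $Y_r$ indexed by the successors of $\beta$.
When $\beta_1=\alpha_1$, this follows from Theorem~\ref{thm:limit},
Corollary~\ref{cor:irr}, and (\ref{eq:summand}), once we check that $N_t$ has
the required limit.

Suppose that $r=1$, so that $\beta=\alpha$ and $L=K$.
Since $J_1$ is injective on $K\cap F_{\alpha_m}$,
$$
N_t\ =\ (t+J_1)(K\cap F_{\alpha_m})\ \longrightarrow\
J_1(K\cap F_{\alpha_m})\ =\ L_b\cap F_{\alpha_m+1}.
$$
Theorem~\ref{thm:limit} applies, and it also gives generic transversality.

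Suppose that $r>1$ and $j=j(\beta)>1$, so that $L=L_{s+1}$.
Put $c=\beta_j$, and note that $c<\alpha_1$ and $c\notin\alpha$.
If $L_s\cap F_c=0$, then $N_t$ and $L_s\cap F_{c+1}$ are both $0$.
Otherwise $c\in S_s$ by (\ref{eq:R}), and so $c\leq z_s$.
Then $N_t=g_t(L_{s+1}\cap F_c)$ has the basis
\begin{equation}\label{eq:pencil}
te_a+e_{a^+}\quad(a\in S_s,\ c\leq a<z_s),\qquad\quad
e_a\quad(a\in S_s,\ a>z_s).
\end{equation}
At $t=0$ these vectors are a basis of $L_s\cap F_{c+1}$, as required.

In the remaining case, $r>1$ and $j(\beta)=1$.
The summand is $\Omega_{\beta+s\delta^1}$, which $B$ preserves.
If $\beta_1<n$, it is also the summand of $Y_r$ indexed by $\beta+\delta^1$,
the only successor of $\beta$.
If $\beta_1=n$, it is empty and $\beta$ has no successor.
\qed

\section{Link to Sottile's pencils and Schensted insertion}

The cases $r>1$ of \S\ref{sec:proof_step} use neither $K$ nor the relation
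between $r$ and $s$, and they hold in any basis adapted to the flag.
The pencil of hyperplanes of $M\in U_{\alpha,s}$ in \cite[Lemma~3.4]{So} is
written in a basis of $M$ adapted to the induced flag.
Extend that basis to an adapted basis of $V$.
Then $M=L_s$ and the pencil is $g_tL_{s+1}$, as in (\ref{eq:pencil}).
So the same argument proves Sottile's inductive statement
\cite[Theorem~3.5]{So}.

The components branch according to the relation $\prec$.
This relation defines the tree which is shown in \cite[\S4]{So} to record the
shapes that arise during Schensted insertion of a row.

\appendix
\section{An example}

We use the data of \cite[Appendix~A]{So}: $n=9$, $m=3$, $\alpha=741$, and
$b=2$.
Here $S_1=\{2,3,5,6,8,9\}$ and $S_2=\{2,3,5,6,9\}$.
The matrix $J_1$ sends $e_1,\ldots,e_5$ to $e_2,e_3,e_5,e_6,e_9$, and deforms
$\Omega_{741}\cap\Omega_K$ into
$$
Y_1\ =\ \Omega_{941}+X_{751}(L_2)+X_{742}(L_2).
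$$
The matrix $J_2$ acts by $e_2\mapsto e_3\mapsto e_5\mapsto e_6\mapsto e_8$, and
deforms these three summands into
$$
\Omega_{941},\qquad \Omega_{851}+\Omega_{761},\qquad
\Omega_{842}+\Omega_{752}+\Omega_{743}.
$$

Consider $\beta=751$.
Then $N_t=\Span{te_5+e_6,\ te_6+e_8,\ e_9}$ is defined in $F_5$ by the forms
$y_5=x_5-tx_6+t^2x_8$ and $y_7=x_7$.
For each successor $\gamma$, we display the rows $h_1,h_2$ of the chart in
columns $5,\ldots,9$, and the one equation of the family:
\begin{align*}
\gamma=851:&\qquad
\begin{pmatrix}0&0&w&1&*\\ 1&\xi&\eta&0&*\end{pmatrix},
&f_7&=w-\frac{t^2\eta}{1-t\xi};\\
\gamma=761:&\qquad
\begin{pmatrix}0&0&1&*&*\\ w&1&0&\xi&*\end{pmatrix},
&f_5&=w-t+t^2\xi.
\end{align*}
In each chart the equation becomes $w=0$ at $t=0$, and this defines
$\Omega_\gamma$ with its reduced structure.

\end{document}
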